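\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Mod}{\mathrm{Mod}\mbox{-}}
\newcommand{\mmod}{\mathrm{mod}\mbox{-}}
\newcommand{\Prj}{\mathrm{Prj}\mbox{-}}
\newcommand{\prj}{\mathrm{prj}\mbox{-}}
\newcommand{\Inj}{\mathrm{Inj}\mbox{-}}
\newcommand{\Add}{\mathrm{Add}\mbox{-}}
\newcommand{\add}{\mathrm{add}\mbox{-}}
\newcommand{\lrt}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
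\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{stheorem}{Theorem}[subsection]
\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{scorollary}[stheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title[Morita theory for functor categories]{Morita theory for derived and homotopy categories of functor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18G80, 16E35, 16D90, 16P70}
\keywords{Functor category; derived equivalence; tilting subcategory; homotopy category; coherent ring.}

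\begin{abstract}
Asadollahi, Hafezi and Vahed gave a sufficient condition for two functor categories to have equivalent bounded derived categories. We show that their condition is also necessary, that it is detected by each bounded or half-bounded homotopy category of projectives or of injectives, and that it yields equivalences of the unbounded homotopy categories. We deduce that two arbitrary rings are derived equivalent if and only if their homotopy categories of projective modules, or of injective modules, are equivalent. In the second part we construct rings $A$ and $B$, with $A$ right coherent, which are not derived equivalent although $\K^{-,\bb}(\prj A)\simeq\K^{-,\bb}(\prj B)$. Thus coherence of one ring does not suffice in Rickard's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rickard's theorem \cite{Ric} describes derived equivalences of rings in terms of tilting complexes. It also shows that the choice of a derived category hardly matters, since an equivalence at any of the usual levels gives one at all the others. Canonaco, Neeman and Stellari \cite{CNS1,CNS2} have extended much of this picture to weakly approximable triangulated categories. By definition, these have a single compact generator.

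The derived category of a functor category need not have such a generator. Let $\CS$ be a small preadditive category and $\Mod\CS$ its category of modules. A full subcategory $\CT$ of $\K^{\bb}(\prj\CS)$ is called \emph{tilting} if it satisfies the first two conditions below, and \emph{bounded tilting} if it satisfies all three.
\begin{itemize}
\item[(T1)] $\Hom(T,T'[i])=0$ for all $T,T'\in\CT$ and $i\neq0$.
\item[(T2)] $\thick(\CT)=\K^{\bb}(\prj\CS)$.
\item[(T3)] For some $N\geq 0$, every object of $\CT$ is isomorphic to a complex concentrated in degrees $-N,\dots,N$.
\end{itemize}
It is known that $\D(\Mod\CS')\simeq\D(\Mod\CS)$ exactly when $\CS'$ is equivalent to a tilting subcategory; see Keller \cite{Kel} and Schwede and Shipley \cite{SS}. Asadollahi, Hafezi and Vahed \cite[Theorems 3.20 and 3.21]{AHV} obtained a version of Rickard's theorem in which the equivalence restricts to $\D^-$ and $\D^{\bb}$. Their hypothesis amounts to a bounded tilting subcategory, see Remark \ref{compare}, and they prove that it is sufficient.

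Our main result, Theorem \ref{main}, proves the converse and strengthens the conclusion. It says that $\CS'$ is equivalent to a bounded tilting subcategory of $\K^{\bb}(\prj\CS)$ if and only if any one of
\[
\D^{*}(\Mod\CS),\quad \K^{*}(\Prj\CS),\quad \K^{*}(\Inj\CS)\quad(*=\bb,-,+),\qquad \K^{\pm}(\prj\CS)
\]
is equivalent to its counterpart for $\CS'$. In this case the unbounded categories $\K(\prj\CS)$, $\K(\Prj\CS)$ and $\K(\Inj\CS)$ are also equivalent to their counterparts. No flatness or finiteness condition is imposed. The result comes from a Morita theorem for arbitrary idempotent complete additive categories, Theorem \ref{additive}. Examples \ref{exD} and \ref{exK} show that none of $\D(\Mod\CS)$, $\K(\Prj\CS)$ and $\K(\Inj\CS)$ can be added to the displayed list.

More is true for rings. By \cite[Theorem 3.24]{AHV}, derived equivalent rings $A$ and $B$ satisfy $\K(\Prj A)\simeq\K(\Prj B)$. The converse is noted there for left and right coherent rings, as a consequence of Neeman's description \cite{N08} of the compact objects. For injectives, the results of Krause \cite{Kr} and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St} give a similar converse over coherent rings. In Theorem \ref{rings} we prove, for all rings, that
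\begin{align*}
A\text{ and }B\text{ are derived equivalent}&\iff \K(\Prj A)\simeq\K(\Prj B)\\
&\iff\K(\Inj A)\simeq\K(\Inj B).
\end{align*}
Moreover, every equivalence of these homotopy categories preserves bounded, acyclic and totally acyclic complexes.

Section \ref{noncoherent} concerns the category $\K^{-,\bb}(\prj A)$, which is $\D^{\bb}(\mmod A)$ when $A$ is right coherent. Rickard proved that it detects derived equivalence between two right coherent rings. As reported in the introduction of \cite{CNS1}, his paper claims that coherence of one ring is enough, but neither the authors of \cite{CNS1} nor Rickard could follow the argument. The best positive result known to us is in \cite{CNS1} and \cite[Theorem A]{CNS2}. It states that an equivalence $\K^{-,\bb}(\prj A)\simeq\K^{-,\bb}(\prj B)$ preserves perfect complexes provided that, for both rings, no nonzero object of $\K^-(\mathrm{prj})$ is left orthogonal to $\K^{-,\bb}(\mathrm{prj})$. We show that the claim for one coherent ring is false, and hence that the result just quoted does not hold unconditionally. Over every field, Theorem \ref{counter} gives algebras $A$ and $B$ that are not derived equivalent, such that $A$ is right coherent and
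\[
\D^{\bb}(\mmod A)\simeq\K^{-,\bb}(\prj B)=\K^{\bb}(\prj B).
\]
In particular, the statement on projectives in Theorem \ref{rings} cannot be obtained by restricting to compact objects.

\section{Preliminaries}

Small categories are preadditive, functors are additive, and equivalences of triangulated categories are triangle equivalences. Rings have an identity and are regarded as categories with one object. Modules are right modules.

\begin{para}{\sc Complexes.}
Let $\CA$ be an idempotent complete additive category. We grade complexes cohomologically and place $\CA$ in degree zero of its homotopy category $\K(\CA)$. The full subcategories $\K^{\leq n}(\CA)$, $\K^{\geq n}(\CA)$ and $\K^{[m,n]}(\CA)$ consist of the objects \emph{isomorphic} to complexes concentrated in the indicated degrees. Their respective unions are $\K^-(\CA)$, $\K^+(\CA)$ and $\K^{\bb}(\CA)$. The category $\K^{\bb}(\CA)$ is idempotent complete \cite[Theorem 2.8]{BS}. The brutal truncations of a complex $X$ form triangles
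\[
\sigma^{\geq n}X\lrt X\lrt\sigma^{\leq n-1}X\rightsquigarrow.
\]
Passing to $\CA^{\op}$ interchanges upper and lower bounds, and we use the resulting dual statements freely.

For a class $\CT$ of objects, $\thick(\CT)$ and $\Loc(\CT)$ are the thick and the localizing subcategory it generates. We write $\add\CT$, resp.\ $\Add\CT$, for the summands of finite, resp.\ arbitrary, coproducts of objects of $\CT$.
\end{para}

\begin{para}\label{functorcat}{\sc Functor categories.}
For a small category $\CS$, let $\Mod\CS$ be the category of contravariant functors from $\CS$ to abelian groups. Its subcategories of projective, finitely generated projective, injective and finitely presented objects are $\Prj\CS$, $\prj\CS$, $\Inj\CS$ and $\mmod\CS$. It has a projective generator and an injective cogenerator. A second superscript $\bb$, as in $\K^{-,\bb}$, means bounded cohomology.

We use the standard equivalences
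\[
\K^-(\Prj\CS)\simeq\D^-(\Mod\CS),\qquad \K^+(\Inj\CS)\simeq\D^+(\Mod\CS).
\]
The subcategory $\Loc(\Prj\CS)$ of $\K(\Prj\CS)$ consists of the K-projective complexes. It is equivalent to $\D(\Mod\CS)$, and its compact objects are, up to isomorphism, those of $\K^{\bb}(\prj\CS)$ \cite{Kel}. These are called perfect.

In two examples we need Keller's tilting theorem: an algebraic triangulated category with coproducts and a set $\CT$ of compact generators satisfying (T1) is equivalent to $\D(\Mod\CT)$. See \cite{Kel} and \cite[Proposition 4.5]{IKM}.
\end{para}

\begin{para}{\sc Tilting subcategories and amplitude.}
Tilting and bounded tilting subcategories of $\K^{\bb}(\CA)$ are defined as in the introduction, with $\CA$ in place of $\prj\CS$. An equivalence $F:\K(\CB)\to\K(\CA)$ has \emph{finite amplitude} if, for some $N$, both $F$ and $F^{-1}$ send $\K^{\leq0}$ into $\K^{\leq N}$ and $\K^{\geq0}$ into $\K^{\geq-N}$. Such an equivalence restricts to equivalences at the levels $\K^-$, $\K^+$ and $\K^{\bb}$.
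\end{para}

The next two lemmas are familiar from the theory of weight structures; compare \cite{Bo,Sc}. We give proofs because $\CA$ is not assumed to have infinite sums or products.

\begin{lemma}\label{weights}
Let $\CA$ be an idempotent complete additive category and $X\in\K(\CA)$.
\begin{itemize}
\item[$(i)$] The following are equivalent:
\begin{itemize}
\item[$(a)$] $X\in\K^{\geq n}(\CA)$;
\item[$(b)$] $\Hom(X,Y)=0$ for all $Y\in\K^{\leq n-1}(\CA)$;
\item[$(c)$] the morphism $X\to\sigma^{\leq n-1}X$ is zero in $\K(\CA)$.
\end{itemize}
For $X\in\K^+(\CA)$, they hold if and only if $\Hom(X,P[i])=0$ for all $P\in\CA$ and $i>-n$.
\item[$(ii)$] The subcategories $\K^{\geq m}(\CA)$ and $\K^{\leq n}(\CA)$ are closed under extensions and summands. For $m\leq n$ their intersection is $\K^{[m,n]}(\CA)$.
\item[$(iii)$] A morphism in $\K^-(\CA)$ is invertible if it is inverted by $\Hom(P[i],-)$ for all $P\in\CA$ and $i\in\Z$.
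\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Clearly $(a)\Rightarrow(b)\Rightarrow(c)$. Assume $(c)$. There are maps $h^i:X^i\to X^{i-1}$, zero for $i>n$, such that the chain map $f=1-dh-hd$ vanishes in degrees $<n$. It is the identity in degrees $>n$. Since $f^nd^{n-1}=0$ and $f^n=1-d^{n-1}h^n$, the map $f$ is idempotent. Its image is a summand of the complex $X$, is concentrated in degrees $\geq n$, and is homotopy equivalent to $X$. This proves $(a)$. If $X$ is bounded below, then $\sigma^{\leq n-1}X$ is a finite extension of objects $P[i]$ with $i>-n$, which gives the last assertion.

$(ii)$ The closure properties follow from $(b)$ and its dual. The image of $f$ above retains any upper bound on $X$, which gives the statement on the intersection.

$(iii)$ The cone is represented by a bounded above complex $Z$ such that $\Hom_{\CA}(P,Z)$ is acyclic for all $P\in\CA$. A contraction of $Z$ is then constructed by descending induction.
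\end{proof}

By $(c)$, membership in $\K^{\geq n}$, and dually in $\K^{\leq n}$, is unchanged when $\CA$ is fully embedded in a larger idempotent complete additive category.

Let $X_0\to X_1\to\cdots$ be a sequence in $\K(\CA)$. A compatible family $j_n:X_n\to X$ is a \emph{weak colimit} if every compatible family $X_n\to Y$ has the form $(uj_n)_n$ for some $u:X\to Y$.

\begin{lemma}\label{towers}
\begin{itemize}
\item[$(i)$] If a complex $Y$ is concentrated in degrees $\leq0$, the inclusions $\iota_n:\sigma^{\geq-n}Y\to Y$ form a weak colimit.
\item[$(ii)$] Suppose that $X_0\in\K^{\leq c}(\CA)$ and that the cone of $X_{n-1}\to X_n$ lies in $\K^{\leq c-n}(\CA)$ for all $n\geq1$. Then there is a weak colimit $j_n:X_n\to X$ such that $X\in\K^{\leq c}(\CA)$ and the cone of $j_n$ lies in $\K^{\leq c-n-1}(\CA)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first a sequence of degreewise split monomorphisms of complexes that is eventually constant in each degree. We claim that its union is a weak colimit. Let $f_{n-1}:X_{n-1}\to W$ and $f_n:X_n\to W$ be chain maps with $f_n|_{X_{n-1}}-f_{n-1}=dh+hd$. Extend $h$ to $X_n$ as a graded map and replace $f_n$ by $f_n-dh-hd$. Proceeding inductively, we make any compatible family strictly compatible, and it then extends to the union. This proves the claim and $(i)$.

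For $(ii)$, choose $X_0$ in degrees $\leq c$. Successively replace $X_n$ by the mapping cone of a chain map $Z_n[-1]\to X_{n-1}$, where $Z_n$ is concentrated in degrees $\leq c-n$. The new sequence is isomorphic to the given one and is of the kind just considered. Its union has the required properties.
\end{proof}

\section{Bounded derived equivalences of functor categories}

In this section we first treat homotopy categories of additive categories, and then specialize to projective and injective modules. Throughout, $\CA$ and $\CB$ are idempotent complete additive categories.

We begin by totalizing unbounded complexes of complexes. The higher differentials below are those of Rickard \cite[Section 2]{Ric}, also used in \cite{AHV}. We organize them as twisted complexes \cite{BK} and truncate the morphism complexes as in \cite{Kel}. This gives full faithfulness without any appeal to compact generation.

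\begin{proposition}\label{tot}
Let $\CC\subseteq\K^{[-N,N]}(\CA)$ be a full additive subcategory satisfying {\rm(T1)}. The inclusion of $\CC$ extends, up to isomorphism, to a fully faithful triangle functor
\[
\Phi:\K(\CC)\lrt\K(\CA)
\]
which sends $\K^{\leq0}(\CC)$ into $\K^{\leq N}(\CA)$ and $\K^{\geq0}(\CC)$ into $\K^{\geq-N}(\CA)$. If $\CA$ has coproducts and $\CC$ is closed under coproducts, then $\Phi$ preserves them.
\end{proposition}

\begin{proof}
We may replace $\CC$ by the equivalent category of all complexes concentrated in $[-N,N]$ that are isomorphic to an object of $\CC$. For families $X=(X_i)_{i\in\Z}$ and $Y=(Y_i)_{i\in\Z}$ in $\CC$, put
\[
E^{p,q}(X,Y)=\prod_{i\in\Z}\Hom^q(X_i,Y_{i+p}),
\]
where $\Hom^q$ denotes graded maps of degree $q$. This group vanishes for $|q|>2N$.

The sum $|X|=\bigoplus_iX_i[-i]$ is finite in each degree, so it is a complex over $\CA$. Let $d_0\in E^{0,1}(X,X)$ be its differential. The graded maps $|X|\to|Y|$ of degree $n$ form the finite sum $\bigoplus_{p+q=n}E^{p,q}(X,Y)$, and composition adds bidegrees. The operator $\partial f=d_0f-(-1)^nfd_0$ has bidegree $(0,1)$. On the $i$-th factor of $E^{p,q}$ it is $(-1)^{i+p}$ times the usual differential. By (T1), its cohomology vanishes for $q\neq0$, and in bidegree $(p,0)$ it is
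\[
\overline{E}^{\,p}(X,Y)=\prod_{i\in\Z}\Hom_{\CC}(X_i,Y_{i+p}).
\]

A \emph{twisted complex} is a family $X$ with elements $d_r\in E^{r,1-r}(X,X)$, $r\geq1$, such that the finite sum $d=\sum_{r\geq0}d_r$ has square zero. Put $\Tot X=(|X|,d)$. We have $\partial d_1=0$ and $d_1^2=-\partial d_2$. Hence the class of $d_1$ makes $X$ into a complex $\pi X$ over $\CC$.

Every complex $(X,\delta)$ over $\CC$ arises in this way. Indeed, lift $\delta$ to a cycle $d_1\in E^{1,0}$. Let $r\geq2$, and suppose that $d'=d_0+\dots+d_{r-1}$ has been chosen so that $(d')^2$ has no components with $p<r$. Let $\omega\in E^{r,2-r}$ be its component with $p=r$. As $d'$ commutes with $(d')^2$, we get $\partial\omega=0$. The class of $\omega$ is $\delta^2=0$ if $r=2$, and lies in a zero group if $r>2$. So we can choose $d_r$ with $\partial d_r=-\omega$. The process stops because $E^{r,2-r}=0$ for large $r$.

For twisted complexes $X$ and $Y$, set
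\[
\CL(X,Y)=\bigoplus_p\Big(\Ker(\partial|_{E^{p,0}})\oplus\bigoplus_{q<0}E^{p,q}\Big).
\]
These graded groups are closed under composition and under $\partial$, and $\CL(X,X)$ contains $1$ and $d-d_0$. Thus $\CL(X,Y)$ is a subcomplex of $\Hom^{\bullet}(\Tot X,\Tot Y)$, and twisted complexes form a dg category $\CL$. Discarding the components with $q<0$ and taking $\partial$-cohomology classes respects composition and differentials. Writing $\mathbb{C}_{\rm dg}$ for dg categories of complexes, we obtain dg functors
\[
\mathbb{C}_{\rm dg}(\CC)\xleftarrow{\ \pi\ }\CL\xrightarrow{\ \Tot\ }\mathbb{C}_{\rm dg}(\CA).
\]

Filter the three morphism complexes by $p$. The filtrations are finite in each total degree. On the $p$-th graded pieces the two functors induce
\[
\overline{E}^{\,p}\longleftarrow\tau^{\leq0}E^{p,\bullet}\lrt E^{p,\bullet},
\]
and these maps are quasi-isomorphisms. Therefore $\pi$ and $\Tot$ are quasi-isomorphisms on morphism complexes. As $\pi$ is surjective on objects, it is a quasi-equivalence, so $\CL$ is pretriangulated. Dg functors between pretriangulated categories induce triangle functors \cite{BK}. Hence $\Phi=\HH^0(\Tot)\circ\HH^0(\pi)^{-1}$ is a fully faithful triangle functor. Its restriction to $\CC$ and the bounds are read off from the definition of $|X|$.

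Under the last hypothesis, a family of twisted complexes has a termwise coproduct. Both $\pi$ and $\Tot$ send it, with its inclusions, to a coproduct.
\end{proof}

The equivalence $\D(\Mod\CT)\simeq\D_{\CT}(\Mod\CS)$ of \cite[Theorem 3.20]{AHV} now extends to an embedding of the whole homotopy category of projectives. Here $\D_{\CT}(\Mod\CS)$ is the quotient of $\K(\Mod\CS)$ by the $\CT$-acyclic complexes, that is, by those $X$ with $\Hom(T,X[i])=0$ for all $T\in\CT$ and $i\in\Z$.

\begin{corollary}\label{relative}
Let $\CT$ be a set of objects of $\K^{[-N,N]}(\Mod\CS)$ satisfying {\rm(T1)}. Assume that $\Hom(T[i],-)$ commutes with coproducts of objects of $\CT$, for all $T\in\CT$ and $i\in\Z$. Then there is a fully faithful, coproduct preserving triangle functor
\[
\K(\Prj\CT)\lrt\K(\Mod\CS)
\]
sending $\Hom_{\CT}(-,T)$ to $T$. On K-projective complexes it induces an equivalence $\D(\Mod\CT)\simeq\D_{\CT}(\Mod\CS)$.
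\end{corollary}

\begin{proof}
By assumption $\Add\CT$ satisfies (T1), and the restricted Yoneda functor identifies coproducts of objects of $\CT$ with coproducts of representable $\CT$-modules. Passing to summands gives $\Add\CT\simeq\Prj\CT$. Apply Proposition \ref{tot} to $\Add\CT$. The resulting functor identifies $\D(\Mod\CT)$ with $\Loc(\CT)$. This category is thus compactly generated, so its inclusion in $\K(\Mod\CS)$ has a right adjoint by Brown representability \cite[Theorem 4.1]{N96}. The kernel of the adjoint consists of the $\CT$-acyclic complexes, whence $\Loc(\CT)\simeq\D_{\CT}(\Mod\CS)$.
\end{proof}

\begin{remark}\label{compare}
These hypotheses are (P1)--(P3) of \cite{AHV}, with (P1) read in all degrees, as is needed in \cite[Lemma 3.5]{AHV}. In \cite[Theorem 3.21]{AHV} it is further assumed that the $\CT$-acyclic complexes are the acyclic ones. The objects of $\CT$ are then K-projective and, by the corollary, are compact generators of $\D(\Mod\CS)$. So $\CT$ is, up to isomorphism, a bounded tilting subcategory of $\K^{\bb}(\prj\CS)$. Conversely, a small bounded tilting subcategory satisfies all these hypotheses.
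\end{remark}

\begin{proposition}\label{dense}
In Proposition \ref{tot}, assume that $\CC$ is idempotent complete.
\begin{itemize}
\item[$(i)$] The essential image of $\K^{\bb}(\CC)$ is $\thick(\CC)$. Each $P\in\CA\cap\thick(\CC)$ is isomorphic to $\Phi U$ for some $U\in\K^{[-N,N]}(\CC)$.
\item[$(ii)$] If $\CA\subseteq\thick(\CC)$, then $\Phi$ is an equivalence of finite amplitude.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ The image is the triangulated subcategory generated by $\CC$. It is idempotent complete, and hence thick. If $P\cong\Phi U$ with $U\in\K^{\bb}(\CC)$, then full faithfulness gives $\Hom(U,C[i])=0=\Hom(C[i],U)$ for $C\in\CC$ and $|i|>N$. Now apply Lemma \ref{weights} and its dual.

$(ii)$ Let $Y$ be a complex over $\CA$ in degrees $\leq0$. By $(i)$, the sequence $(\sigma^{\geq-n}Y)_n$ may be identified with $(\Phi X_n)_n$ for a sequence $(X_n)_n$ in $\K^{\bb}(\CC)$ that satisfies the hypothesis of Lemma \ref{towers}$(ii)$ with $c=N$. Let $j_n:X_n\to X$ be the weak colimit given there, so that $X\in\K^{\leq N}(\CC)$. By Lemma \ref{towers}$(i)$, there is a morphism $u:Y\to\Phi X$ with $u\iota_n=\Phi j_n$ for all $n$.

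The cones of $\iota_n$ and $\Phi j_n$ lie in $\K^{\leq 2N-n-1}(\CA)$. For fixed $P\in\CA$ and $i\in\Z$, the functor $\Hom(P[i],-)$ therefore inverts both morphisms when $n$ is large, and so it inverts $u$. By Lemma \ref{weights}$(iii)$, $Y\cong\Phi X$.

Dually, every complex in degrees $\geq0$ lies in the essential image of $\K^{\geq-N}(\CC)$. An arbitrary complex $Y$ is the cone of a morphism $(\sigma^{\leq-1}Y)[-1]\to\sigma^{\geq0}Y$, and $\Phi$ is full. Hence $\Phi$ is dense. The bounds for $\Phi^{-1}$ were obtained along the way.
\end{proof}

\begin{theorem}\label{additive}
For idempotent complete additive categories $\CA$ and $\CB$, the following are equivalent.
\begin{itemize}
\item[$(a)$] $\CB$ is equivalent to a bounded tilting subcategory of $\K^{\bb}(\CA)$.
\item[$(b)$] There is an equivalence $\K(\CB)\simeq\K(\CA)$ of finite amplitude.
\item[$(c)$] $\K^-(\CB)\simeq\K^-(\CA)$.
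\item[$(d)$] $\K^+(\CB)\simeq\K^+(\CA)$.
\end{itemize}
If $\CB$ has countable coproducts or countable products, they are also equivalent to
\begin{itemize}
\item[$(e)$] $\K^{\bb}(\CB)\simeq\K^{\bb}(\CA)$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{dense} gives $(a)\Rightarrow(b)$, and $(b)$ implies $(c)$, $(d)$ and $(e)$ by restriction.

$(c)\Rightarrow(a)$. We claim that $X\in\K^-(\CA)$ lies in $\K^{\bb}(\CA)$ if and only if, for every $Y\in\K^-(\CA)$, we have $\Hom(X,Y[i])=0$ for $i\gg0$. Criteria of this kind go back to \cite{Ric}; see also \cite{CNS1}. Necessity is clear. For sufficiency take
\[
Y=\bigoplus_{j\geq0}(\sigma^{\leq-2j}X)[-j].
\]
The $j$-th summand is concentrated in degrees $\leq-j$, so $Y$ is a bounded above complex over $\CA$. As $\sigma^{\leq-2j}X$ is a summand of $Y[j]$, the morphism $X\to\sigma^{\leq-2j}X$ vanishes for large $j$. Lemma \ref{weights} proves the claim. Consequently an equivalence $F:\K^-(\CB)\to\K^-(\CA)$ restricts to the bounded categories, and $F(\CB)$ is a tilting subcategory.

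It remains to prove (T3). Suppose that for each $j\geq0$ there is an object $Q_j\in\CB$ with $FQ_j\notin\K^{\leq2j}(\CA)$. The object $F(\bigoplus_jQ_j[j])$ lies in some $\K^{\leq c}(\CA)$, and so do its summands $FQ_j[j]$. Then $FQ_j\in\K^{\leq c+j}(\CA)$, a contradiction for $j\geq c$. The same reasoning applies to $F^{-1}$. Hence there is an $N$ with
\[
F(\CB)\subseteq\K^{\leq N}(\CA)\quad\text{and}\quad F^{-1}(\CA)\subseteq\K^{\leq N}(\CB).
\]
For $Q\in\CB$, $P\in\CA$ and $i>N$ we obtain $\Hom(FQ,P[i])\cong\Hom(Q,F^{-1}P[i])=0$. Since $FQ$ is bounded, Lemma \ref{weights} gives $FQ\in\K^{[-N,N]}(\CA)$.

The implication $(d)\Rightarrow(a)$ is dual.

$(e)\Rightarrow(a)$. Let $F$ be the equivalence. Then $F(\CB)$ is tilting. If it is not bounded, choose $Q_j\in\CB$ with $FQ_j\notin\K^{[-j,j]}(\CA)$ for each $j\geq 0$. All $Q_j$ are summands of a single object $Q\in\CB$, namely their coproduct or product. As $FQ$ is bounded, this contradicts Lemma \ref{weights}$(ii)$.
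\end{proof}

We write $\CB\sim\CA$ when conditions $(a)$--$(d)$ hold. We can now prove the main theorem.

\begin{theorem}\label{main}
For small categories $\CS$ and $\CS'$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $\CS'$ is equivalent to a bounded tilting subcategory of $\K^{\bb}(\prj\CS)$.
\item[$(ii)$] $\K^*(\prj\CS')\simeq\K^*(\prj\CS)$ for some, or for every, $*\in\{-,+\}$.
\item[$(iii)$] $\K^*(\Prj\CS')\simeq\K^*(\Prj\CS)$ for some, or for every, $*\in\{\bb,-,+\}$.
\item[$(iv)$] $\K^*(\Inj\CS')\simeq\K^*(\Inj\CS)$ for some, or for every, $*\in\{\bb,-,+\}$.
\item[$(v)$] $\D^*(\Mod\CS')\simeq\D^*(\Mod\CS)$ for some, or for every, $*\in\{\bb,-,+\}$.
\end{itemize}
If they hold, there are equivalences of finite amplitude
\[
\K(\prj\CS')\simeq\K(\prj\CS),\quad \K(\Prj\CS')\simeq\K(\Prj\CS),\quad \K(\Inj\CS')\simeq\K(\Inj\CS).
\]
The second one restricts to equivalences at the levels $\D$, $\D^-$, $\D^{\bb}$ and $\K^{\bb}(\mathrm{prj})$.
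\end{theorem}

\begin{proof}
By Theorem \ref{additive}, whichever $*$ is chosen, $(ii)$, $(iii)$ and $(iv)$ say respectively that $\prj\CS'\sim\prj\CS$, that $\Prj\CS'\sim\Prj\CS$ and that $\Inj\CS'\sim\Inj\CS$.

$(i)\Leftrightarrow(ii)$. A small full subcategory $\CT$ of $\K^{\bb}(\prj\CS)$ is bounded tilting if and only if $\add\CT$ is, and $\add\CT\simeq\prj\CT$. This gives one implication. For the other, restrict an embedding of $\prj\CS'$ to the representable modules.

$(i)\Rightarrow(iii)$. Let $\CS'\simeq\CT\subseteq\K^{[-N,N]}(\prj\CS)$ be tilting, and put $\CC=\Add\CT\subseteq\K^{[-N,N]}(\Prj\CS)$. The objects of $\CT$ are compact in $\K(\Prj\CS)$. So, as in Corollary \ref{relative}, $\CC$ satisfies (T1) and $\CC\simeq\Prj\CS'$. Let $\Phi:\K(\CC)\to\K(\Prj\CS)$ be the functor of Proposition \ref{tot}. By Proposition \ref{dense}$(i)$, each representable $\CS$-module is the image of an object of $\K^{[-N,N]}(\CC)$. Since $\Phi$ preserves coproducts, the same holds for any coproduct of representable modules. Thus $\Prj\CS\subseteq\thick(\CC)$, and $\CC$ is a bounded tilting subcategory of $\K^{\bb}(\Prj\CS)$.

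$(iii)\Rightarrow(ii)$. Let $F:\K(\Prj\CS')\to\K(\Prj\CS)$ be an equivalence of finite amplitude. By \ref{functorcat}, the perfect complexes are exactly the objects of $\K^{\bb}(\Prj\CS)$ that are compact in $\K(\Prj\CS)$, and likewise for $\CS'$. So $F$ restricts to an equivalence between the categories of perfect complexes, and $F(\prj\CS')$ is a bounded tilting subcategory of $\K^{\bb}(\prj\CS)$.

For $*=-$, condition $(v)$ is $(iii)$, and for $*=+$ it is $(iv)$. It remains to show that each of $(iii)$ and $(iv)$ is equivalent to $(v)$ for $*=\bb$. As in \cite[Section 6]{Ric}, this follows from two intrinsic descriptions.

First, $X\in\K^-(\Prj\CS)$ has bounded cohomology if and only if, for every $P\in\K^{\bb}(\Prj\CS)$, we have $\Hom(P,X[i])=0$ for $i\ll0$. For sufficiency, take for $P$ a projective generator. Hence the functor $F$ above restricts to an equivalence of bounded derived categories.

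Second, $X\in\D^{\bb}(\Mod\CS)$ lies in $\K^{\bb}(\Prj\CS)$ if and only if, for every $Y\in\D^{\bb}(\Mod\CS)$, we have $\Hom(X,Y[i])=0$ for $i\gg0$. For sufficiency, let $P$ be a bounded above projective resolution of $X$, let $C^j$ be the cokernel of $P^{j-1}\to P^j$, and take for $Y$ the module $\bigoplus_jC^j$. For $j\ll0$ the canonical chain map $P\to C^j[-j]$ is null-homotopic. This says that $C^j\to P^{j+1}$ is a split monomorphism, so its cokernel $C^{j+1}$ is projective. Since $P$ is exact in low degrees, $X\in\K^{\bb}(\Prj\CS)$. Hence an equivalence of bounded derived categories restricts to $\K^{\bb}(\mathrm{Prj})$, which gives $(iii)$.

The dual arguments, using an injective cogenerator and the product of the cycle modules of an injective resolution, treat $(iv)$.

The three equivalences of finite amplitude come from Theorem \ref{additive}$(b)$. We have seen that $F$ restricts to $\D^-$, $\D^{\bb}$ and $\K^{\bb}(\mathrm{prj})$. It also restricts to the localizing subcategories generated by $\K^{\bb}(\mathrm{Prj})$, which are the unbounded derived categories.
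\end{proof}

The following examples, both instances of Koszul duality, show that the unbounded categories $\D(\mathrm{Mod})$, $\K(\mathrm{Prj})$ and $\K(\mathrm{Inj})$ cannot be included in $(iii)$--$(v)$. In each of them one module category is hereditary, while the other has an object of infinite projective dimension. Since an equivalence of bounded derived categories preserves $\K^{\bb}(\mathrm{Prj})$, the conditions of Theorem \ref{main} fail. Let $k$ be a field.

\begin{example}\label{exD}
Let $\CS$ be the $k$-linear path category of $0\to1\to2\to\cdots$. Its representable modules form a chain $P_0\subset P_1\subset\cdots$ with simple quotients $L_i=P_i/P_{i-1}$, where $P_{-1}=0$. The only nonzero groups $\Ext^n(L_i,L_j)$ are $\End(L_i)=k$ and $\Ext^1(L_i,L_{i-1})=k$. So $\CT=\{L_i[-i]\mid i\geq0\}$ is a tilting subcategory, and $\D(\Mod\CT)\simeq\D(\Mod\CS)$ by Keller's theorem. The category $\Mod\CS$ is hereditary. On the other hand, $\Mod\CT$ is the category of complexes of vector spaces in degrees $\geq0$, whose simple objects have infinite projective dimension. In particular, (T3) cannot be omitted.
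\end{example}

\begin{example}\label{exK}
Choose $\CS$ so that $\Mod\CS$ is the category of all complexes of vector spaces. This category is locally noetherian, and $\Prj\CS=\Inj\CS$. By \cite[Proposition 2.3]{Kr}, $\K(\Inj\CS)$ is compactly generated and its compact objects form $\D^{\bb}(\mmod\CS)$. Let $L_i$ be the simple object in degree $i$. Then $\Ext^n(L_i,L_j)$ is $k$ if $n=j-i\geq0$ and is zero otherwise, and products of composable nonzero classes are nonzero. The objects $L_i[i]$ are therefore compact generators satisfying (T1), and they form the path category $\CS'$ of $\cdots\to-1\to0\to1\to\cdots$. Since $\Mod\CS'$ is hereditary, Keller's theorem gives
\[
\K(\Prj\CS)=\K(\Inj\CS)\simeq\D(\Mod\CS')\simeq\K(\Prj\CS')\simeq\K(\Inj\CS').
\]
\end{example}

\subsection{Applications to rings}

We now show that the phenomenon of Example \ref{exK} does not occur for rings. The point is that a bound on one side, for stalk complexes only, propagates to half-bounded complexes.

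\begin{slemma}\label{oneside}
Let $F:\K(\CB)\to\K(\CA)$ be an equivalence with $F(\CB)\subseteq\K^{\leq N}(\CA)$ and $F^{-1}(\CA)\subseteq\K^{\leq N}(\CB)$. Then $F$ has finite amplitude. The same holds with $\K^{\geq-N}$ in place of $\K^{\leq N}$.
\end{slemma}

\begin{proof}
By duality it suffices to prove the first statement. Let $Y$ be a complex over $\CB$ in degrees $\leq0$, with truncations $\iota_n:Y_n=\sigma^{\geq-n}Y\to Y$. Lemma \ref{towers}$(ii)$ gives a weak colimit $j_n:FY_n\to X$ with $X\in\K^{\leq N}(\CA)$. Since $F$ is an equivalence, the morphisms $F\iota_n$ also form a weak colimit. So there are $u:FY\to X$ and $v:X\to FY$ with $u\circ F\iota_n=j_n$ and $vj_n=F\iota_n$.

Write $vu=Fw$. Then $w\iota_n=\iota_n$ for all $n$. Every morphism $Q[i]\to Y$ with $Q\in\CB$ factors through some $\iota_n$, so $w$ acts as the identity on $\Hom(Q[i],Y)$. By Lemma \ref{weights}$(iii)$, $w$ is invertible. Thus $FY$ is a summand of $X$ and lies in $\K^{\leq N}(\CA)$. In the same way, $F^{-1}$ sends $\K^{\leq0}(\CA)$ into $\K^{\leq N}(\CB)$.

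Now let $Y\in\K^{\geq0}(\CB)$ and $Z\in\K^{\leq-N-1}(\CA)$. Then $F^{-1}Z\in\K^{\leq-1}(\CB)$, so $\Hom(FY,Z)=0$. By Lemma \ref{weights}$(i)$, $FY\in\K^{\geq-N}(\CA)$. The same argument applies to $F^{-1}$.
\end{proof}

Two rings $A$ and $B$ are called derived equivalent if $\D^{\bb}(\Mod A)\simeq\D^{\bb}(\Mod B)$. The implication $(i)\Rightarrow(ii)$ below is \cite[Theorem 3.24]{AHV}.

\begin{stheorem}\label{rings}
For arbitrary rings $A$ and $B$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $A$ and $B$ are derived equivalent.
\item[$(ii)$] $\K(\Prj B)\simeq\K(\Prj A)$.
\item[$(iii)$] $\K(\Inj B)\simeq\K(\Inj A)$.
\end{itemize}
Moreover, every equivalence as in $(ii)$ or $(iii)$ has finite amplitude.
\end{stheorem}

\begin{proof}
By Theorem \ref{main}, it is enough to prove the last assertion.

Let $F:\K(\Prj B)\to\K(\Prj A)$ be an equivalence. Then $X=FB$ is compact, and hence bounded below up to isomorphism. This is part of \cite[Proposition 7.12]{N08}, and can be seen as follows. The sum $\bigoplus_{j\geq0}\sigma^{\leq-j}X$ is finite in each degree, so it is also the product. The projections $X\to\sigma^{\leq-j}X$ thus define a morphism into the sum, and by compactness almost all of them vanish. By Lemma \ref{weights}, $X\in\K^{\geq-N}(\Prj A)$ for some $N$. Every projective $B$-module is a summand of a coproduct of copies of $B$, so $F(\Prj B)\subseteq\K^{\geq-N}(\Prj A)$. The same holds for $F^{-1}$ after enlarging $N$, and Lemma \ref{oneside} applies.

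Next let $F:\K(\Inj B)\to\K(\Inj A)$ be an equivalence. Write $(-)^\vee=\Hom_{\Z}(-,\mathbb{Q}/\Z)$ and consider the injective cogenerator $E=B^\vee$. For every complex $W$ of $B$-modules there is a natural isomorphism
\[
\Hom_{\K(\Mod B)}(W,E)\cong\HH^0(W)^\vee.
\]
Put $X=FE$ and $Z_j=\sigma^{\geq j}X$ for $j\geq0$. The product $\prod_jZ_j$ is finite in each degree, so the canonical morphisms $Z_j\to\prod_jZ_j$ make it a coproduct in $\K(\Inj A)$. The objects $W_j=F^{-1}Z_j$ have the same property in $\K(\Inj B)$. Products in this category are formed termwise, so $\HH^0$ preserves them. Applying $\Hom(-,E)$, we find that the restriction map
\[
\Big(\prod_j\HH^0(W_j)\Big)^{\!\vee}\lrt\prod_j\HH^0(W_j)^\vee=\Big(\bigoplus_j\HH^0(W_j)\Big)^{\!\vee}
\]
is bijective. Therefore $\bigoplus_j\HH^0(W_j)=\prod_j\HH^0(W_j)$, that is, $\HH^0(W_j)=0$ for almost all $j$. For such $j$ we get $\Hom(\sigma^{\geq j}X,X)\cong\Hom(W_j,E)=0$. By the dual of Lemma \ref{weights}, $X\in\K^{\leq N}(\Inj A)$ for some $N$.

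Every injective $B$-module is a summand of a product of copies of $E$, so $F(\Inj B)\subseteq\K^{\leq N}(\Inj A)$. The same holds for $F^{-1}$ after enlarging $N$, and Lemma \ref{oneside} applies again.
\end{proof}

\begin{scorollary}
Every equivalence $\K(\Prj B)\simeq\K(\Prj A)$ or $\K(\Inj B)\simeq\K(\Inj A)$ restricts to equivalences between the subcategories of bounded, of acyclic and of totally acyclic complexes.
\end{scorollary}

\begin{proof}
The bounded complexes are preserved by Theorem \ref{rings}. A complex of projectives is acyclic exactly when it is right orthogonal to $\K^{\bb}(\mathrm{Prj})$, and totally acyclic exactly when it is orthogonal to $\K^{\bb}(\mathrm{Prj})$ on both sides. The case of injectives is dual.
\end{proof}

\section{Non-coherent rings}\label{noncoherent}

In this section we show that $\K^{-,\bb}(\prj A)$ does not determine a ring $A$ up to derived equivalence, even if $A$ is right coherent. We construct a tilting object of $\D^{\bb}(\mmod A)$ that is not perfect. Infinitely many polynomial variables are then used to show that its endomorphism ring $B$ satisfies $\K^{-,\bb}(\prj B)=\K^{\bb}(\prj B)$.

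\begin{con}\label{construction}
Let $k$ be a field. Consider the commutative $\Z$-graded algebras
\[
\La=k[x,t_1,t_2,\dots]/(x^2),\qquad C=\La/(x),\qquad \deg x=1,\quad\deg t_n=-1.
\]
Note that $C_0=k$ and $C_j=0$ for $j>0$. For a graded $\La$-module $X$, define $X(-i)_j=X_{j-i}$ and
\[
\HH^j(X)=\Ker(x:X_j\to X_{j+1})/xX_{j-1}.
\]

Let $I$ be the space of matrices $(a_{ij})_{i,j\geq0}$ with $a_{ij}\in\La_{j-i}$ and with only finitely many nonzero entries. It is closed under matrix multiplication. Adjoining the identity matrix gives a $k$-algebra
\[
A=k\cdot1\oplus I.
\]
Let $e_0,e_1,\dots$ be its diagonal matrix units. For a graded $\La$-module $X$, the space of row vectors
\[
\Gamma X=\bigoplus_{j\geq0}X_j
\]
is a right $A$-module, and $\Gamma$ is an exact functor. For $i\geq0$ we have $\Gamma(\La(-i))=e_iA$, and $\Gamma$ induces a bijection
\begin{equation}\label{yoneda}
\Hom_{\rm gr}(\La(-i),X)\cong X_i\cong\Hom_A(e_iA,\Gamma X).
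\end{equation}
Finally, put
\[
M=\Gamma C,\qquad T=A\oplus M,\qquad B=\End_A(T).
\]
\end{con}

\begin{lemma}\label{ext}
\begin{itemize}
\item[$(i)$] There is a projective resolution $\cdots\to e_1A\to e_0A\to M\to0$ whose $i$-th syzygy is $\Gamma(C(-i))$.
\item[$(ii)$] $\Ext^i_A(M,\Gamma X)\cong\HH^i(X)$ for every graded $\La$-module $X$ and all $i\geq1$.
\item[$(iii)$] $\Ext^i_A(T,T)=0$ for all $i\geq1$, and $M$ has infinite projective dimension.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, apply $\Gamma$ to the exact sequence
\[
\cdots\xrightarrow{\ x\ }\La(-2)\xrightarrow{\ x\ }\La(-1)\xrightarrow{\ x\ }\La\lrt C\lrt0.
\]
By \eqref{yoneda}, $\Hom_A(-,\Gamma X)$ turns this resolution of $M$ into the complex $X_0\xrightarrow{x}X_1\xrightarrow{x}\cdots$. This proves $(ii)$.

Let $i\geq1$. By $(ii)$, $\Ext^i_A(M,M)=C_i=0$. Since $Ae_j=Ie_j$ for all $j$, the resolution shows that $\Ext^i_A(M,A)=\Ext^i_A(M,I)$. This group vanishes, because $I=\Gamma(\bigoplus_{j\geq0}\La(-j))$ and $\HH^*(\La)=0$. Finally, $\Ext^i_A(M,\Gamma(C(-i)))=C_0\neq0$.
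\end{proof}

\begin{lemma}\label{fp}
Every finitely presented $A$-module is isomorphic to $P\oplus\Gamma X$, where $P\in\prj A$ and $X$ is a finitely presented graded $\La$-module.
\end{lemma}

\begin{proof}
The module is the cokernel of a map $f:A^m\to A^n$, given by left multiplication by a matrix $f_0+f_1$, where $f_0$ has entries in $k$ and $f_1$ has entries in $I$. Choose $e=e_0+\dots+e_r$ such that the entries of $f_1$ lie in $eAe$. Then $f$ respects the decomposition $A=eA\oplus(1-e)A$.

On the copies of $(1-e)A$, the map is given by the scalar matrix $f_0$, so its cokernel is a finite sum of copies of $(1-e)A$. By \eqref{yoneda}, the other component $(eA)^m\to(eA)^n$ is $\Gamma g$ for a map $g$ of finitely generated graded free $\La$-modules. Take for $X$ the cokernel of $g$.
\end{proof}

\begin{proposition}\label{key}
Let $L$ be a finitely presented $A$-module.
\begin{itemize}
\item[$(i)$] $L$ belongs to the subcategory $\thick(T)$ of $\D(\Mod A)$.
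\item[$(ii)$] If $\Ext^1_A(T,L)=0$, then $\Ext^i_A(T,L)=0$ for all $i\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas \ref{fp} and \ref{ext}$(iii)$, we may assume that $L=\Gamma X$ with $X$ finitely presented. A presentation of $X$ involves only finitely many variables. Hence, for some $n$,
\[
X\cong X'\otimes_kk[t_{n+1},t_{n+2},\dots],
\]
where $X'$ is a finitely generated graded module over $k[x,t_1,\dots,t_n]/(x^2)$.

$(i)$ Both $xX'$ and $X'/xX'$ are annihilated by $x$, and are finitely generated graded modules over $k[t_1,\dots,t_n]$. By Hilbert's syzygy theorem they have finite resolutions by finitely generated graded free modules over this ring. After tensoring, $xX$ and $X/xX$ have finite resolutions by finite sums of modules $C(-i)$, $i\in\Z$. As $\Gamma$ is exact, it suffices to see that $\Gamma(C(-i))\in\thick(T)$. This module is zero for $i<0$. For $i\geq0$ it is a syzygy of $M$ in the resolution of Lemma \ref{ext}$(i)$, whose terms are summands of $A$.

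$(ii)$ We have $\HH^*(X)\cong\HH^*(X')\otimes_kk[t_{n+1},t_{n+2},\dots]$. So multiplication by $t_{n+1}$ is an injective map $\HH^{i+1}(X)\to\HH^i(X)$ for every $i$. Thus $\HH^1(X)=0$ forces $\HH^i(X)=0$ for all $i\geq1$. Now use Lemma \ref{ext}$(ii)$.
\end{proof}

\begin{theorem}\label{counter}
The algebras of Construction \ref{construction} have the following properties.
\begin{itemize}
\item[$(i)$] $A$ is right coherent, and $\RHom_A(T,-)$ induces an equivalence
\[
\D^{\bb}(\mmod A)\simeq\K^{-,\bb}(\prj A)\xrightarrow{\ \sim\ }\K^{\bb}(\prj B).
\]
\item[$(ii)$] $\K^{-,\bb}(\prj B)=\K^{\bb}(\prj B)$.
\item[$(iii)$] $\K^{-,\bb}(\prj A)\simeq\K^{-,\bb}(\prj B)$, but no such equivalence identifies the subcategories of perfect complexes. The rings $A$ and $B$ are not derived equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Identify $\K^{-,\bb}(\prj A)$ with the thick subcategory of bounded pseudo-coherent complexes in $\D(\Mod A)$. A module lies in it exactly when it has a resolution by finitely generated projectives. It contains $T$ by Lemma \ref{ext}$(i)$, and hence contains every finitely presented module by Proposition \ref{key}$(i)$. Applying this to $A/J$ and using Schanuel's lemma, we see that every finitely generated right ideal $J$ is finitely presented. So $A$ is right coherent.

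The objects of $\K^{-,\bb}(\prj A)$ therefore have finitely presented cohomology, and Proposition \ref{key}$(i)$ gives $\K^{-,\bb}(\prj A)=\thick(T)$. By Lemma \ref{ext}$(iii)$, the functor $\RHom_A(T,-):\D(\Mod A)\to\D(\Mod B)$ sends $T$ to $B$ and is bijective on $\Hom(T,T[i])$ for all $i$. It is thus fully faithful on $\thick(T)$. As $\thick(T)$ is idempotent complete, its essential image is $\thick(B)=\K^{\bb}(\prj B)$.

$(ii)$ Let $Q$ be a bounded above complex over $\prj B$ with bounded cohomology. Since $\Hom_A(T,-):\add T\to\prj B$ is an equivalence, we may write $Q=\Hom_A(T,Y)$ for a complex $Y$ over $\add T$. The cycle modules $Z^i$ of $Y$ are finitely presented by $(i)$, and those of $Q$ are $\Hom_A(T,Z^i)$.

Choose $p$ with $\HH^i(Q)=0$ for all $i\leq p+1$. As $A$ is a summand of $T$, the complex of abelian groups $Y$ is a summand of $Q$. So $\HH^{p+1}(Y)=0$, and
\[
0\lrt Z^p\lrt Y^p\lrt Z^{p+1}\lrt0
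\]
is exact. Since $\Ext^1_A(T,Y^p)=0$, it follows that $\Ext^1_A(T,Z^p)\cong\HH^{p+1}(Q)=0$. Proposition \ref{key}$(ii)$ now gives
\[
\Hom_A(T,Z^p)\cong\RHom_A(T,Z^p),
\]
and this is a perfect complex over $B$ by $(i)$. Up to shift, $\sigma^{\leq p-1}Q$ is a projective resolution of $\Hom_A(T,Z^p)$, so it lies in $\K^{\bb}(\prj B)$. So does $\sigma^{\geq p}Q$, and hence so does $Q$.

$(iii)$ The equivalence is given by $(i)$ and $(ii)$. Every object of $\K^{-,\bb}(\prj B)$ is perfect, whereas $M\in\K^{-,\bb}(\prj A)$ is not, by Lemma \ref{ext}$(iii)$. So no equivalence identifies the perfect complexes.

Suppose that $A$ and $B$ were derived equivalent. Theorem \ref{main} would give an equivalence $\K^-(\prj A)\simeq\K^-(\prj B)$ that identifies the perfect complexes. Over a ring, an object $X$ of $\K^-(\mathrm{prj})$ has bounded cohomology if and only if, for each perfect $P$, we have $\Hom(P,X[i])=0$ for $i\ll0$. So this equivalence would restrict to $\K^{-,\bb}(\mathrm{prj})$, a contradiction.
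\end{proof}

\begin{corollary}
The categories $\K(\Prj A^{\op})$ and $\K(\Prj B^{\op})$ are not equivalent, although their subcategories of compact objects are.
\end{corollary}

\begin{proof}
For any ring $R$, the functor $\Hom_R(-,R)$ identifies $\K^{-,\bb}(\prj R)^{\op}$ with the compact objects of $\K(\Prj R^{\op})$ \cite[Proposition 7.12]{N08}. So the compact objects form equivalent categories by Theorem \ref{counter}. If the whole categories were equivalent, Theorems \ref{rings} and \ref{main} would give $\K^+(\prj A^{\op})\simeq\K^+(\prj B^{\op})$. Dualizing gives $\K^-(\prj A)\simeq\K^-(\prj B)$, so $A$ and $B$ would be derived equivalent by Theorem \ref{main}.
\end{proof}

\end{document}
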